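# A one-site Lyapunov proof of local extinction for locally regulated branching populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler and Wakolbinger proved that interacting locally regulated diffusions die out locally under an explicit integral condition. Their proof compares the system with a McKean–Vlasov diffusion. We prove the theorem at full strength, including the critical case, by applying Itô's formula to one explicit function of one coordinate. The argument also covers non-concave drifts. An appendix gives a short proof of their companion theorem on convergence to the upper invariant measure.

## 1. The theorem

Let $G$ be an at most countable Abelian group and $m$ an irreducible, translation invariant stochastic matrix on $G$. Write $(mx)(i)=\sum_j m(i,j)x(j)$. Fix summable weights $\sigma_i>0$ with

$$\sum_i\sigma_i\,m(i,j)\le C_\sigma\sigma_j\qquad(j\in G).\tag{1}$$

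Put $\|x\|=\sum_i\sigma_i|x(i)|$ and $E_\sigma=\{x\in[0,\infty)^G:\|x\|<\infty\}$. For a migration rate $\alpha>0$ and independent Brownian motions $B(i)$, consider

$$dX_t(i)=\big[\alpha(mX_t)(i)-\alpha X_t(i)+h(X_t(i))\big]dt+\sqrt{2g(X_t(i))}\,dB_t(i),\qquad i\in G.\tag{2}$$

The assumptions are those of [HW].

* **(A1)** The functions $h,g:[0,\infty)\to\mathbb R$ are locally Lipschitz and vanish at $0$. We have $g>0$ on $(0,\infty)$ and $g(x)=O(x^2)$ as $x\to\infty$. For some $L\ge0$, $h(x)-h(y)\le L(x-y)$ whenever $x\ge y$.
* **(A2)** The function $h$ is concave. For some $x_0>0$ it is negative on $[x_0,\infty)$, and $\int_{x_0}^\infty dx/|h(x)|<\infty$.

Under (A1), equation (2) has, for each initial state, a unique strong solution with continuous paths in $E_\sigma$ [HW, Proposition 2.1]. This defines the process the theorem is about. It is the only fact we take from [HW].

Set

$$b(x)=h(x)-\alpha x,\qquad p(x)=\exp\int_1^x\frac{b(y)}{g(y)}\,dy .$$

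**Theorem 1** ([HW, Theorem 1]). *Assume (A1), (A2) and*

$$\int_0^\infty\frac{h(y)}{g(y)}\,p(y)\,dy\le0.\tag{3}$$

*Then, for every initial distribution on $E_\sigma$, $\|X_t\|\to0$ in probability as $t\to\infty$. In particular $\mathcal L(X_t)\Rightarrow\delta_{\underline 0}$, where $\underline0$ is the zero configuration.*

### Previous work

The only proof of Theorem 1 that I know is the original one [HW, Sections 4–6]. Beyond well-posedness and monotonicity, it has three parts.

1. It constructs the process started from infinity and shows that its law is associated, using a theorem of Herbst and Pitt [HP].
2. It compares (2) with a McKean–Vlasov diffusion in an increasing concave order. This extends a cone-preservation theorem of Cox, Fleischmann and Greven [CFG], and requires approximation by finite systems with smooth coefficients.
3. It classifies the equilibria of the McKean–Vlasov diffusion and deduces that this diffusion dies out.

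Hutzenthaler [H09, H12] later obtained extinction from *finite* initial mass, under additional hypotheses, by comparison with a tree of excursions. Chen, Ji and Zhou [CJZ] recently reproved the threshold for the logistic McKean–Vlasov equation itself.

### What is new

The proof in Sections 2–4 uses none of the three parts above. Its tools are Itô's formula, Fatou's lemma and Gronwall's inequality. It also yields an extension to non-concave drifts (Theorem 2).

The idea is as follows. Let $Af=gf''+bf'$ be the generator of one site without immigration, and solve $Au=-\alpha x$. Condition (3) gives $0<u'<1$. Formally, the drift of $u(X_t(0))$ is

$$\alpha\,u'(X_t(0))\,(mX_t)(0)-\alpha X_t(0).$$

Under a translation invariant law, $(mX_t)(0)$ and $X_t(0)$ have the same mean. So the expected drift is nonpositive, however the sites are correlated. A modification of $u$ near zero (Lemma 4) makes this rigorous and forces decay, even when equality holds in (3).

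The function $u$ is known: it appears in [H09] as $w_a$, the expected total emigration from an isolated island. The cutoff and the comparison estimate in Section 2 follow Yamada and Watanabe [YW] and Shiga and Shimizu [SS]. Versions of Lemmas 1 and 2 are also in [HW], and we prove both here. The new steps are the use of $u$ as a Lyapunov function for the interacting system, and Lemma 4.

## 2. Standard estimates

The *drift* of an Itô process is its $dt$-coefficient. For $f\in C^2[0,\infty)$, the drift of $f(X_t(i))$ is

$$\alpha f'(X_t(i))\,(mX_t)(i)+Af(X_t(i)).\tag{4}$$

Suppose an Itô process $V\ge0$ has drift at most $D$, where $\mathbf EV_s<\infty$ and $\int_s^t\mathbf E|D_r|\,dr<\infty$. Localization and Fatou's lemma give

$$\mathbf EV_t\le\mathbf EV_s+\int_s^t\mathbf ED_r\,dr.\tag{5}$$

We use one family of cutoffs throughout. Fix $\chi\in C^1(\mathbb R)$ with $\chi=0$ on $(-\infty,-2]$, $\chi=1$ on $[0,\infty)$ and $0\le\chi'\le1$. For $0<\varepsilon<1$, put $\phi_\varepsilon(x)=\chi(\varepsilon\log(x/\varepsilon))$ for $x>0$ and $\phi_\varepsilon(x)=0$ for $x\le0$. Then $\phi_\varepsilon$ is $C^1$ and nondecreasing, vanishes near $0$, and equals $1$ on $[\varepsilon,\infty)$. Moreover,

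$$x(1-\phi_\varepsilon(x))\le\varepsilon,\qquad x\phi_\varepsilon'(x)\le\varepsilon\qquad(x\ge0).\tag{6}$$

**Lemma 1.** *Solutions $X,X'$ started from $x,x'\in E_\sigma$ and driven by the same Brownian motions satisfy*

$$\mathbf E\|(X_t-X'_t)^+\|\le e^{(\alpha C_\sigma+L)t}\,\|(x-x')^+\|.$$

*Proof.* Let $\Delta=X-X'$, and let $\tau$ be the first time that $\|X\|+\|X'\|\ge n$. Apply Itô's formula to $\int_0^{\Delta(i)}\phi_\varepsilon$ up to time $\tau$. The first-order part of the drift is at most $\alpha(m\Delta^+)(i)+L\Delta^+(i)$. Since $(\sqrt r-\sqrt s)^2\le|r-s|$, the second-order part is at most

$$\phi_\varepsilon'(\Delta(i))\,|g(X(i))-g(X'(i))|.$$

By (6), this is at most $\varepsilon$ times the Lipschitz constant of $g$ on $[0,n/\sigma_i]$. Take expectations, let $\varepsilon\to0$, multiply by $\sigma_i$ and sum. By (1),

$$\mathbf E\|\Delta^+_{t\wedge\tau}\|\le\|\Delta_0^+\|+(\alpha C_\sigma+L)\int_0^t\mathbf E\|\Delta^+_{s\wedge\tau}\|\,ds .$$

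Apply Gronwall's inequality, then let $n\to\infty$ using Fatou's lemma. ∎

**Reduction to constant initial states.** Let $X^N$ be the solution started from the constant configuration $N\in\mathbb N$. For each $x\in E_\sigma$ we have $\|(x-N)^+\|\to0$ as $N\to\infty$. A nondecreasing Lipschitz function $F:E_\sigma\to[0,\infty)$ satisfies $F(x)\le F(x')+\mathrm{Lip}(F)\|(x-x')^+\|$. For such $F$, Lemma 1 therefore gives

$$\mathbf EF(X_t)\le\sup_N\mathbf EF(X_t^N).\tag{7}$$

This holds for every deterministic initial state, hence by integration for every initial distribution.

**Balance of migration.** Call a solution *homogeneous* if its initial law is translation invariant and $\mathbf EX_0(0)<\infty$. Each $X^N$ is homogeneous. Iterating (1) gives $\sigma_i\,m^n(0,k)\le C_\sigma^n\sigma_{i+k}$, so by irreducibility translations act continuously on $E_\sigma$. By uniqueness, a homogeneous solution has a translation invariant law at all times. Hence it satisfies

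$$\mathbf E(mX_t)(0)=\mathbf EX_t(0).\tag{8}$$

Both sides are locally bounded in $t$, by Lemma 1 with $x'=\underline0$.

**Lemma 2.** *There is $M<\infty$ such that every solution satisfies $\mathbf EX_t(i)\le M$ for all $t\ge1$ and $i\in G$.*

*Proof.* By (7) it suffices to treat $Z=X^N(0)$. Put $Y=(mX^N)(0)$. Let $z$ solve $z'=h(z)$ with $z(0)=N$. Let $k(t)$ be the right derivative of $h$ at $z(t)$, and put $\rho(t)=\exp(-\int_0^tk)$.

Concavity gives $h(Z)\le h(z)+k\cdot(Z-z)$. So the drift of $\rho Z$ is at most $\alpha\rho\cdot(Y-Z)+(\rho z)'$. By (5) and (8), $\mathbf EZ_t\le z(t)$.

Choose $M\ge x_0$ with $\int_M^\infty dx/|h(x)|\le1$. Whatever $N$ is, $z$ enters $[0,M]$ by time $1$ and stays there. ∎

## 3. The Lyapunov function

This section uses only one-variable calculus.

**Lemma 3.** *There is a strictly positive $w\in C^1(0,\infty)$ with*

$$gw'+bw=-\alpha x,\qquad\text{and}\qquad\sup_{x\ge r}w(x)<1\ \text{ for every }r>0.\tag{9}$$

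*Proof.* Since $h$ is concave and $h(0)=0$, the ratio $h(y)/y$ is nonincreasing. So $h(y)\le-ay$ on $[x_0,\infty)$ for some $a>0$. As $g(y)=O(y^2)$, it follows that $p(y)\to0$ as $y\to\infty$.

We have $-p'=\alpha yp/g-hp/g$, and on $[x_0,\infty)$ both $\alpha yp/g$ and $-hp/g$ are positive. Both are therefore integrable at infinity, and $p=I+J$ on $(0,\infty)$, where

$$I(x)=\int_x^\infty\frac{\alpha y\,p(y)}{g(y)}\,dy,\qquad J(x)=-\int_x^\infty\frac{h(y)\,p(y)}{g(y)}\,dy .$$

Put $w=I/p>0$. The identity $(pw)'=-\alpha xp/g$ is the differential equation in (9).

Condition (3) says that $J(0+)\ge0$. We claim that $J(x)>0$ for every $x>0$.

* If $h(x)\le0$, then $h\le0$ on $[x,\infty)$ and $h$ is eventually negative. So $J(x)>0$.
* If $h(x)>0$, then $h>0$ on $(0,x]$. So $J(x)>J(0+)\ge0$.

Thus $w=I/(I+J)<1$. On $[x_0,\infty)$ we have $J\ge(a/\alpha)I$, so $w\le\alpha/(\alpha+a)$ there. Continuity of $w$ gives the bound in (9). ∎

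Define

$$u(x)=\int_0^xw(y)\,dy .$$

This function is strictly increasing and $1$-Lipschitz, and $Au=-\alpha x$ on $(0,\infty)$. It need not be $C^2$ at zero, and its slope may tend to $1$ there. The next lemma removes both problems. It lowers the maximal slope to $1-\delta$, at a cost that is small *compared with $\delta$*.

Choose $\kappa$ with $g(x)\le\kappa x$ on $[0,1]$, and put $C=2(\alpha+\kappa)$.

**Lemma 4.** *For every $\varepsilon\in(0,1)$ there are $\delta\in(0,1)$ and $v\in C^2[0,\infty)$ such that, for all $x\ge0$,*

$$0\le v(x)\le x,\qquad u(x)\le v(x)+\varepsilon,\qquad v'(x)\le1-\delta,\qquad Av(x)\le-\alpha x+C\varepsilon\delta .$$

*Proof.* Since $\phi_\varepsilon$ vanishes near $0$, Lemma 3 provides $\delta\in(0,1)$ such that $w\le1-\delta$ wherever $\phi_\varepsilon>0$. Put

$$\psi=\delta\,\phi_\varepsilon+(1-\delta)\,\phi_{\varepsilon\delta},\qquad v(x)=\int_0^xw(y)\psi(y)\,dy .$$

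As $\psi$ vanishes near $0$, we have $v\in C^2[0,\infty)$. The first two claims hold because $w$ and $\psi$ take values in $[0,1]$ and $\psi=1$ on $[\varepsilon,\infty)$.

Where $\phi_\varepsilon>0$ we have $w\le1-\delta$. Where $\phi_\varepsilon=0$ we have $\psi\le1-\delta$. So $v'=w\psi\le1-\delta$ everywhere.

By (6), both $x(1-\psi)$ and $x\psi'$ lie in $[0,2\varepsilon\delta]$. Also $\psi'=0$ on $[1,\infty)$. Hence, by (9),

$$Av=-\alpha x+\alpha x(1-\psi)+gw\psi'\le-\alpha x+2\alpha\varepsilon\delta+2\kappa\varepsilon\delta .\qquad∎$$

## 4. Proof of Theorem 1

Fix $\varepsilon\in(0,1)$ and take $\delta$ and $v$ from Lemma 4. Write $Z=X^N(0)$ and $Y=(mX^N)(0)$. By (4) and Lemma 4, the drift of $e^{\alpha\delta t}v(Z_t)$ is

$$e^{\alpha\delta t}\big[\alpha\delta\,v(Z_t)+\alpha v'(Z_t)Y_t+Av(Z_t)\big]\le e^{\alpha\delta t}\big[\alpha(1-\delta)(Y_t-Z_t)+C\varepsilon\delta\big].$$

By (8), $Y_t-Z_t$ has mean zero. By Lemma 2, $\mathbf Ev(Z_1)\le M$. So (5) on $[1,t]$ gives

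$$\mathbf Ev(Z_t)\le Me^{-\alpha\delta(t-1)}+C\varepsilon/\alpha .$$

This bound does not depend on $N$. Use $u\le v+\varepsilon$ and apply (7) with $F(x)=u(x(i))$. For every initial distribution, every $i\in G$ and every $t\ge1$, we obtain

$$\mathbf Eu(X_t(i))\le Me^{-\alpha\delta(t-1)}+(1+C/\alpha)\,\varepsilon .$$

Letting $t\to\infty$ and then $\varepsilon\to0$ shows that $\mathbf Eu(X_t(i))\to0$. Since $u$ is strictly increasing with $u(0)=0$, each coordinate $X_t(i)$ tends to $0$ in probability.

Finally, for finite $\Lambda\subset G$ and $t\ge1$, Lemma 2 gives $\mathbf E\sum_{i\notin\Lambda}\sigma_iX_t(i)\le M\sum_{i\notin\Lambda}\sigma_i$. This can be made arbitrarily small, so $\|X_t\|\to0$ in probability. ∎

## 5. The hypotheses

Concavity of $h$ is a hypothesis of the mean field comparison in [HW]. Here it plays only a minor role.

**Theorem 2.** *Assume (A1), and that $h\le\hat h$ for some locally Lipschitz $\hat h:[0,\infty)\to\mathbb R$ satisfying (A2). Suppose that*

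$$\int_x^\infty\frac{h(y)}{g(y)}\,p(y)\,dy<0\qquad\text{for every }x>0.\tag{10}$$

*Then the conclusion of Theorem 1 holds. If $\{h>0\}$ is empty or an interval of the form $(0,x_*)$, then (3) implies (10).*

*Proof.* Assumptions (A2) and (3) were used only in Lemmas 2 and 3. In Lemma 2, bound $h$ by $\hat h$ and define $z$, $k$ and $M$ from $\hat h$. In Lemma 3, the bound $h(y)\le\hat h(y)\le-ay$ on $[x_0,\infty)$ follows from concavity of $\hat h$ and $\hat h(0)\ge0$. The claim $J>0$ is now the hypothesis (10). The last assertion follows from the two cases in the proof of Lemma 3. ∎

For example, criterion (3) applies to $h(x)=\gamma x^2(K-x)$ with $\gamma,K>0$. This drift is neither concave nor subadditive.

**Remark.** The condition $\alpha>0$ is tacit in [HW], and Theorem 1 is false without it. Take $\alpha=0$, $g(x)=x^2$ and $h(x)=x(2-x)$. The integral in (3) is then $e\int_0^\infty y(2-y)e^{-y}dy=0$. Yet the sites evolve independently, and each has the stationary density $e^{-y}$.

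## Appendix. Convergence to the upper invariant measure

Nothing above depends on this appendix. It reproves the second principal result of [HW] with the tools of Section 2. The strategy, self-duality combined with extinction versus unbounded growth, is that of [HW] and of Athreya and Swart [AS]. The shortcuts are in Steps 1 and 3, each of which rests on a single test function.

Let $h(x)=\gamma x(K-x)$ and $g(x)=\beta x$, with $\beta,\gamma>0$ and $K\ge0$. By Lemma 1, $X^N_t$ increases in $N$ to a limit $X_t^\infty$.

**Theorem 3** ([HW, Theorem 5]). *As $t\to\infty$, $\mathcal L(X_t^\infty)$ converges weakly to a law $\bar\nu$, called the upper invariant measure. Suppose $\mathcal L(X_0)$ stochastically dominates a translation invariant law $\mu$ on $E_\sigma$ with $\mu(\{\underline0\})=0$. Then $\mathcal L(X_t)\Rightarrow\bar\nu$.*

*Proof.* Put $c=\gamma/\beta$ and $\langle x,z\rangle=\sum_ix(i)z(i)$. Fix a finitely supported $y\ge0$. Let $X^\dagger$ solve (2) from $y$, with the transposed matrix $m^\dagger$ and weights $\sigma_{-i}$, independently of all other processes. Put $S_t=\sum_iX_t^\dagger(i)$.

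**Step 1: almost surely, $S_t\to S_\infty\in\{0,\infty\}$.** The equivalent weights $1\wedge n\sigma_{-i}$ satisfy (1) for $m^\dagger$ with constant $1\vee C_\sigma$. Apply Lemma 1 with these weights and $x'=\underline0$, and let $n\to\infty$. This shows that $\mathbf ES_t$ is locally bounded.

We may therefore sum the equations for $X^\dagger$ over $i$. The linear terms converge absolutely, and the martingales converge locally uniformly in $L^2$. The quadratic terms converge monotonically, and their limit is finite because $S\ge0$. So $S$ is a continuous Itô process with drift at most $\gamma KS$ and $d\langle S\rangle=2\beta S\,dt$. In particular, $X^\dagger$ is continuous in $\ell^1$.

For $\lambda=cK+1$, the drift of $e^{-\lambda S}$ is at least $\lambda\beta Se^{-\lambda S}$. Thus $e^{-\lambda S}$ is a bounded submartingale, and it converges. Also $\mathbf E\int_0^\infty S_te^{-\lambda S_t}dt<\infty$, which excludes a limit of $S$ in $(0,\infty)$.

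**Step 2: every homogeneous solution $\xi$ satisfies**

$$\mathbf Ee^{-c\langle\xi_t,y\rangle}=\mathbf Ee^{-c\langle\xi_0,X_t^\dagger\rangle}.\tag{11}$$

For finite $\Lambda\subset G$, put $H(x,z)=\exp(-c\sum_{i\in\Lambda}x(i)z(i))$ and $F_\Lambda(s,t)=\mathbf EH(\xi_s,X_t^\dagger)$. The generator of (2), applied to $H$ in the variable $x$, gives

$$cH\sum_{i\in\Lambda}\Big[-\alpha z(i)(mx)(i)+x(i)z(i)\big(\alpha-\gamma K+\gamma x(i)+\gamma z(i)\big)\Big].$$

Since $c\,x(i)z(i)H\le1$ for $i\in\Lambda$, first moments and independence make all terms integrable at $(\xi_s,X_t^\dagger)$, locally uniformly in $(s,t)$. So $F_\Lambda$ is locally Lipschitz. The second term in the brackets is symmetric in $x$ and $z$. Therefore, almost everywhere,

$$|\partial_sF_\Lambda-\partial_tF_\Lambda|\le c\alpha\,\mathbf E\Big|\sum_{i\in\Lambda}(m\xi_s)(i)X_t^\dagger(i)-\sum_{i\in\Lambda}\xi_s(i)(m^\dagger X_t^\dagger)(i)\Big|.$$

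As $\Lambda\uparrow G$, both sums increase to $\langle m\xi_s,X_t^\dagger\rangle$, whose mean is $\mathbf E\xi_s(0)\,\mathbf ES_t$. By dominated convergence,

$$\int_0^T\big(F_\Lambda(r,0)-F_\Lambda(0,r)\big)dr=\iint_{s,t\ge0,\ s+t\le T}(\partial_sF_\Lambda-\partial_tF_\Lambda)\,ds\,dt\longrightarrow0 .$$

So the two sides of (11) have the same integral over every $[0,T]$. Both are continuous in $t$. For the right side, this holds because $z\mapsto\mathbf Ee^{-c\langle\xi_0,z\rangle}$ is bounded and $\ell^1$-Lipschitz for $z\ge0$. This proves (11).

**Step 3: positivity.** From now on, let $\xi$ start from $\eta\wedge1$, where $\eta$ has law $\mu$. The function $f(x)=\int_x^\infty(1-\phi_\varepsilon)$ satisfies $0\le f\le\varepsilon$, $f'\le0$ and $f'(0)=-1$. By (6), $Af\le C'\varepsilon$ with $C'$ independent of $\varepsilon$. So (4) and (5) give

$$\alpha\int_0^1\mathbf E\big[\mathbf 1_{\{\xi_s(i)=0\}}(m\xi_s)(i)\big]ds\le(1+C')\varepsilon .$$

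Let $\varepsilon\to0$. For almost every $s\in(0,1)$, almost surely, $\xi_s(i)=0$ implies $(m\xi_s)(i)=0$ at every site $i$. For these $s$, irreducibility gives

$$\mathbf P(\xi_s(0)=0)=\mathbf P(\xi_s=\underline0).$$

The right side tends to $0$ as $s\to0$, by path continuity and $\mu(\{\underline0\})=0$.

**Step 4: conclusion.** Let $z\ge0$ have total mass $|z|<\infty$. Jensen's inequality, Lemma 2 and translation invariance give

$$\mathbf Ee^{-c\langle X_1^N,z\rangle}\ge e^{-cM|z|},\qquad\mathbf Ee^{-c\langle\xi_s,z\rangle}\le\mathbf Ee^{-c|z|\xi_s(0)}.$$

The second bound uses Jensen's inequality with the weights $z(i)/|z|$. Apply (11) to $X^N_{1+\cdot}$ and to $\xi_{s+\cdot}$. Together with (7) and the monotonicity from Lemma 1, this yields, for $t\ge1>s$,

$$\mathbf Ee^{-cMS_{t-1}}\le\mathbf Ee^{-c\langle X_t^\infty,y\rangle}\le\mathbf Ee^{-c\langle X_t,y\rangle}\le\mathbf Ee^{-c\langle\xi_t,y\rangle}\le\mathbf Ee^{-c\,\xi_s(0)S_{t-s}} .$$

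By Step 1, the left end tends to $\mathbf P(S_\infty=0)$ as $t\to\infty$. The upper limit of the right end is at most $\mathbf P(S_\infty=0)+\mathbf P(\xi_s(0)=0)$. By Step 3, the last term can be made arbitrarily small.

So the Laplace transforms of $X_t^\infty$ and $X_t$ have the same limit for every finitely supported $y$. For $t\ge1$, both families of laws are tight in $E_\sigma$, by Lemma 2 and summability of $\sigma$. Hence they converge weakly to the same law. ∎
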